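\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\Fbdry}{\partial _F G}
\newcommand{\Prob}{\operatorname{Prob}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}

\title[A short proof of simplicity]{A short proof of the simplicity of boundary crossed products of totally disconnected locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Arimoto's theorem that $C(\Fbdry) \rtimes _r G$ is simple for every totally disconnected locally compact group $G$ with a topologically free boundary.
We also give a short proof of the converse for exact groups.
\end{abstract}

\maketitle

\section{Introduction}
A basic problem about a group action is to decide from the dynamics whether its reduced crossed product is simple.
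For discrete groups, a minimal and topologically free action on a compact space always gives a simple algebra.
This was shown by Kawamura and Tomiyama for amenable groups (\cite{KawamuraTomiyama}) and by Archbold and Spielberg in general (\cite{ArchboldSpielberg}).
For the Furstenberg boundary of a discrete group, simplicity of the crossed product is equivalent both to freeness of the action and to $\mathrm{C}^*$-simplicity of the group (\cite{KalantarKennedy}, \cite{BreuillardKalantarKennedyOzawa}).

Non-discrete groups are harder to handle, because $C(X)$ is no longer a subalgebra of $C(X) \rtimes _r G$ and there is no canonical conditional expectation onto it.
In 1991, Renault obtained a simplicity criterion for second countable groupoids, as a consequence of his groupoid version of the Gootman--Rosenberg theorem (\cite[Section 4]{Renault}).
More recently, Le Boudec and Tsankov proved that the stabilizer map of the Furstenberg boundary $\Fbdry$ is continuous for every locally compact group $G$, so that $\Fbdry$ is free as soon as one boundary is topologically free (\cite{LeBoudecTsankov}).
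Building on their work, Arimoto proved the following two theorems (\cite{Arimoto}).
The first applies, for instance, to the Neretin groups, by \cite{CapraceLeBoudecMatteBon}.

\begin{maintheorem}[See Corollary \ref{maincor}]\label{mainintro}
For every totally disconnected locally compact group $G$ with a topologically free boundary, the $\mathrm{C}^*$-algebra $C(\Fbdry) \rtimes _r G$ is simple.
\end{maintheorem}

\begin{maintheorem}[See Corollary \ref{conversecor}]\label{converseintro}
A second countable, exact, totally disconnected locally compact group $G$ acts freely on $\Fbdry$ whenever $C(\Fbdry) \rtimes _r G$ is simple.
\end{maintheorem}

The purpose of this paper is to give simpler proofs of these theorems and of the more general results from which they are derived in \cite{Arimoto}.

Theorem \ref{mainintro} comes from an intersection property for actions in which a compact open subgroup $K$ acts freely (Theorem \ref{main}).
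The original proof has three parts.
It classifies the ideals of $C(X) \rtimes _r K$ through the finite quotients of $K$, using \cite{KawamuraTomiyama} and \cite{Sierakowski}.
It shows that every non-zero ideal meets this subalgebra, by norm estimates modelled on \cite{ExelLacaQuigg} for the conditional expectations of \cite{Suzuki}.
It then returns from $K$ to $G$ by shrinking and conjugating subgroups.

We use none of these steps and work with the single projection $p$ which averages over $K$.
The Stone--Weierstrass theorem shows that $p$ detects which functions on $X$ are killed in a quotient.
If none is killed, evaluation at a point with trivial stabilizer extends to a state of the quotient, and the GNS representation of this state is a regular representation.
This is the whole proof.
Both ideas have classical sources.
The first is the density argument behind the saturation of free actions of compact groups (\cite{Green}, \cite{Phillips}; see also \cite{BaumDeCommerHajac}).
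The second is the state extension argument of Archbold and Spielberg for discrete groups (\cite[Theorem 1]{ArchboldSpielberg}), which we run on $C(X)^K p$ in place of $C(X)$.

For Theorem \ref{converseintro}, we show as in \cite{Arimoto} that a quasi-regular representation is not faithful.
Instead of constructing an element of its kernel from a continuous family of Haar measures on the stabilizers, we observe that it sends an explicit non-positive element to a positive operator.

Like the original proofs, ours use the theorem of Le Boudec and Tsankov.
To make the paper independent of it, we prove the case that we need in the appendix.

\section{Preliminaries}
\subsection{Totally disconnected locally compact groups}
Groups and compact spaces are Hausdorff, actions are continuous, and ideals are closed and two-sided.
No countability is assumed unless it is stated.
We use van Dantzig's theorem that in a totally disconnected locally compact group every neighborhood of $e$ contains a compact open subgroup.

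\subsection{Group actions and the Furstenberg boundary}
Let $X$ be a compact $G$-space and write $G_x$ for the stabilizer of $x \in X$.
We call the action \textbf{topologically free} if the points with trivial stabilizer are dense.
We call $X$ a \textbf{boundary} if every orbit is dense and every orbit closure in the space $\Prob(X)$ of Radon probability measures contains a point mass.
The \textbf{Furstenberg boundary} $\Fbdry$ is the boundary which has every boundary as a factor.
We need two standard facts about it, in which a $G$-map means a continuous equivariant map.
\begin{enumerate}[(F1)]
\item There is a $G$-map from $\Fbdry$ to any non-empty compact convex subset of a locally convex space on which $G$ acts affinely (\cite[Theorem III.2.3]{Glasner}).
\item The only $G$-map $\Fbdry \to \Prob(\Fbdry)$ is $x \mapsto \delta _x$ (\cite[Proposition 4.2]{Furstenberg}).
\end{enumerate}

\subsection{Crossed products}\label{Crossedproducts}
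We refer to \cite[Chapters 2 and 7]{Williams} for the facts in this subsection.
Fix a left Haar measure $\mu$ on $G$ and put $[\alpha _g f](x) = f(g^{-1}x)$ for $f \in C(X)$.
The \textbf{reduced crossed product} $A = C(X) \rtimes _r G$ is a completion of $C_c(G, C(X))$ in a norm dominated by the $L^1$-norm.
Its multiplier algebra contains $C(X)$ and unitaries $u_g$ with $u_g f u_g^* = \alpha _g f$, and $F \in C_c(G,C(X))$ is the strict integral $\int _G F(g) u_g \, dg$.
Ideals of $A$ are stable under multiplication by multipliers, and we extend non-degenerate representations of $A$ to multipliers.
For a $G$-invariant ideal $J$ of $C(X)$, the ideal $J \rtimes _r G$ is the closed linear span of $JA$.

Each $x \in X$ gives a \textbf{regular representation} $\lambda _x$ of $A$ on $L^2(G)$, determined by
\[
[\lambda _x (f) \xi](t) = f(tx) \xi (t), \qquad [\lambda _x (u_g) \xi](t) = \xi (g^{-1}t).
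\]
The reduced norm may be computed from any faithful representation of $C(X)$, in particular from the sum of the evaluations at the points of a dense subset $D \subset X$.
Therefore $\bigoplus _{x \in D} \lambda _x$ is faithful on $A$.

When a compact open subgroup $K$ is fixed, we normalize $\mu (K) = 1$ and write
\[
p = \int _K u_k \, dk \in A .
\]
This projection satisfies $u_k p = p$ for $k \in K$ and commutes with the algebra $C(X)^K$ of $K$-invariant functions.
The indicator function of a set $E$ is denoted by $\chi _E$.

\subsection{Amenable actions}\label{amenable}
This subsection is needed only for the converse, and here $G$ is second countable.
An action on a compact space $Y$ is \textbf{amenable} if there are weak-$*$ continuous maps $m_i \colon Y \to \Prob(G)$ with $\sup _{y} \| g m_i^y - m_i^{gy} \| \to 0$ uniformly for $g$ in compact sets.
In this case the full and reduced crossed products agree (\cite[Theorem 5.3]{Delaroche}).
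An exact group $G$ acts amenably on some compact space $Y$ (\cite[Theorem A]{BrodzkiCaveLi}).
It then acts amenably on $\Fbdry$ as well.
Indeed, (F1) gives a $G$-map $\beta \colon \Fbdry \to \Prob(Y)$, and the maps $x \mapsto \int _Y m_i^y \, d\beta _x (y)$ satisfy the same estimates as the $m_i$.

\subsection{The stabilizer map}
The map $x \mapsto G_x$ is always upper semicontinuous for the Chabauty topology.
It is therefore \textbf{continuous} exactly when $\{ x \in X \mid G_x \cap O \neq \emptyset \}$ is open for every open set $O \subset G$, and this is the only form of continuity that we use.
The following is a special case of \cite[Corollary 1.3]{LeBoudecTsankov}; see the appendix for a proof.

\begin{proposition}\label{stabilizer}
For a totally disconnected locally compact group $G$, the stabilizer map of $\Fbdry$ is continuous.
If moreover some boundary of $G$ is topologically free, then $G$ acts freely on $\Fbdry$.
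\end{proposition}

\section{Main theorems}
We begin with the intersection property.
The statement is \cite[Theorem 3.1]{Arimoto}, except that $G$ need not be totally disconnected or second countable.

\begin{theorem}\label{main}
Let $G \curvearrowright X$ be a topologically free action of a locally compact group on a compact space, and suppose that some compact open subgroup $K < G$ acts freely.
Then each non-zero ideal $I$ of $A = C(X) \rtimes _r G$ contains $J \rtimes _r G$ for some non-zero $G$-invariant ideal $J$ of $C(X)$.
\end{theorem}

We keep this notation until the end of the proof.
The freeness of $K$ is used only in the first lemma.

\begin{lemma}\label{full}
If $h \in C(X)$ and $hp \in I$, then $hA \subset I$.
\end{lemma}

\begin{proof}
For $f, f' \in C(X)$, the element $fpf' \in C_c(G,C(X))$ is supported in $K$, where it is the function
\[
(k, y) \mapsto f(y) f'(k^{-1}y).
\]
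These functions span a unital $*$-subalgebra of $C(K \times X)$, which separates points because $K$ acts freely.
By the Stone--Weierstrass theorem, the closed span of the elements $fpf'$ in $A$ contains every continuous function supported in $K$.
Since $K$ is a neighborhood of $e$, such functions include an approximate unit $(e_i)$ of $A$.
Now $h(fpf') = f(hp)f' \in I$, so $he_i \in I$ and $ha = \lim _i h e_i a \in I$ for all $a \in A$.
\end{proof}

The second lemma adapts the argument of \cite{ArchboldSpielberg}.

\begin{lemma}\label{state}
Let $x \in X$ have trivial stabilizer, and let $\omega$ be a state on $A$ with $\omega (hp) = h(x)$ for all $h \in C(X)^K$.
Then the GNS representation of $\omega$ is unitarily equivalent to $\lambda _x$.
\end{lemma}

\begin{proof}
Let $\pi$ be the GNS representation and $\xi$ its cyclic unit vector.
Since $\omega (p) = 1$, the vector $\xi$ is fixed by $\pi (p)$, hence by $\pi (u_k)$ for all $k \in K$.
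For $f \in C(X)$ we have $pfp = (\int _K \alpha _k f \, dk) p$, and so
\begin{equation}\label{measure}
\langle \pi (f) \xi , \xi \rangle = \omega (pfp) = \int _K f(kx) \, dk .
\end{equation}
Applying this to $|f|^2$, we see that $\pi (f) \xi = 0$ whenever $f$ vanishes on $Kx$.

If $g \notin K$, the compact sets $Kx$ and $gKx$ are disjoint, as $G_x = \{ e \}$.
Take a real function $\varphi \in C(X)$ equal to $1$ on $Kx$ and to $0$ on $gKx$.
Then $\pi (\varphi) \xi = \xi$, while $\pi (\varphi u_g) \xi = \pi (u_g) \pi (\alpha _{g^{-1}} \varphi) \xi = 0$.
Hence $\langle \pi (f u_g) \xi , \xi \rangle = \langle \pi (f \varphi u_g) \xi , \xi \rangle = 0$.
Together with \eqref{measure}, this gives, for all $f \in C(X)$ and $g \in G$,
\[
\langle \pi (f u_g) \xi , \xi \rangle = \chi _K (g) \int _K f(kx) \, dk = \langle \lambda _x (f u_g) \chi _K , \chi _K \rangle .
\]
Integrating over $g$, we find that $\omega$ is the vector state of $\lambda _x$ at $\chi _K$.

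This vector is cyclic.
Indeed, $k \mapsto kx$ embeds $K$ in $X$, so $\lambda _x (C(X)) \chi _K = C(K)$ by the Tietze extension theorem, and the left translates of $C(K)$ span $C_c(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $J = \{ f \in C(X) \mid fA \subset I \}$.
This is an ideal with $J \rtimes _r G \subset I$, and it is $G$-invariant because $(\alpha _g f) A = u_g f A$.
Suppose that $J = 0$.
By Lemma \ref{full}, the $*$-homomorphism $C(X)^K \ni h \mapsto hp + I \in A/I$ is injective.
So for each $x \in X$, the formula $hp + I \mapsto h(x)$ defines a state on a $\mathrm{C}^*$-subalgebra of $A/I$.
Extend it to a state on $A/I$ and pull it back to a state $\omega$ on $A$.
The GNS representation of $\omega$ annihilates $I$, and by Lemma \ref{state} it is $\lambda _x$ if $G_x$ is trivial.
Thus $\lambda _x (I) = 0$ for a dense set of points $x$.
This forces $I = 0$ (Section \ref{Crossedproducts}), a contradiction.
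\end{proof}

\begin{corollary}\label{maincor}
If the action in Theorem \ref{main} is also minimal, then $C(X) \rtimes _r G$ is simple.
In particular, $C(\Fbdry) \rtimes _r G$ is simple when $G$ is a totally disconnected locally compact group with a topologically free boundary.
\end{corollary}

\begin{proof}
Minimality forces $J = C(X)$ in Theorem \ref{main}.
In the second assertion, $G$ has a compact open subgroup by van Dantzig's theorem, and the minimal action on $\Fbdry$ is free by Proposition \ref{stabilizer}.
\end{proof}

We turn to the converse, in the general form of \cite[Theorem 3.8]{Arimoto}.

\begin{theorem}\label{converse}
Let $G \curvearrowright X$ be an amenable action of a second countable totally disconnected locally compact group on a compact space, with continuous stabilizer map.
If $A = C(X) \rtimes _r G$ is simple, then the action is free.
\end{theorem}

\begin{proof}
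Suppose that $gx = x$ with $g \neq e$, and fix a compact open subgroup $K$ with $g \notin K$.
The set
\[
V = \{ y \in X \mid gy \in Ky \} = \{ y \in X \mid G_y \cap Kg \neq \emptyset \}
\]
is open and contains $Kx \cap g^{-1}Kx$.
By compactness, some closed $K$-invariant neighborhood $W$ of $Kx$ satisfies $W \cap g^{-1}W \subset V$.
Take $h \in C(X)^K$ with $h \geq 0$, $h(x) = 1$ and $h = 0$ outside $W$, and put
\[
a = h p u_g p h \in A .
\]

The element $a$ is not positive.
Indeed, $\chi _K$ and $\chi _{Kg}$ are fixed by $\lambda _x (p)$ and $\lambda _x (h)$, so
\[
\langle \lambda _x (a) \chi _K , \chi _K \rangle = \mu (gK \cap K) = 0, \qquad
\langle \lambda _x (a) \chi _K , \chi _{Kg} \rangle = \mu (gK \cap Kg) > 0 ,
\]
which the Cauchy--Schwarz inequality rules out for a positive operator.

Identify $G/G_x$ with the orbit $Gx$ as a set, and give it a quasi-invariant Radon measure, which we make $K$-invariant by averaging.
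Let $C(X)$ act on $L^2(G/G_x)$ by multiplication and $G$ by the quasi-regular representation.
By amenability, this covariant pair defines a non-zero representation $\pi$ of $A$.
The $K$-orbits $O$ in $G/G_x$ are compact and open, and their indicator functions form an orthogonal basis of the range of $\pi (p)$.
Since $\pi (u_g) \chi _O$ is a non-negative function supported in $gO$,
\[
\langle \pi (a) \chi _O , \chi _{O'} \rangle = h(O) h(O') \langle \pi (u_g) \chi _O , \chi _{O'} \rangle \geq 0 .
\]
If this number is not zero, then $O, O' \subset W$ and $gy \in O'$ for some $y \in O$.
Then $y \in V$, so $O' = O$.
Thus $\pi (a) = \pi (pap)$ is diagonal with non-negative entries, hence positive.
As $a$ is not positive, $\pi$ is not faithful, and $A$ is not simple.
\end{proof}

\begin{corollary}\label{conversecor}
If $G$ is a second countable, exact, totally disconnected locally compact group and $C(\Fbdry) \rtimes _r G$ is simple, then $G$ acts freely on $\Fbdry$.
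\end{corollary}

\begin{proof}
Theorem \ref{converse} applies by Section \ref{amenable} and Proposition \ref{stabilizer}.
\end{proof}

\appendix
\section{Stabilizers on the Furstenberg boundary}
Here $G$ is a totally disconnected locally compact group and $X = \Fbdry$.
The results are due to Le Boudec and Tsankov (\cite{LeBoudecTsankov}).
We prove the lemma by the argument of \cite[Proposition 2.4]{BreuillardKalantarKennedyOzawa}, and the proposition by a coloring argument of the kind used for the theorems of Frol\'{\i}k and Veech (\cite{Frolik}, \cite{Veech}).

\begin{lemma}\label{closure}
If an open set $U \subset X$ is invariant under a compact open subgroup, then $\overline{U}$ is open.
\end{lemma}

\begin{proof}
Let $B$ be the $\mathrm{C}^*$-algebra of all bounded functions $f$ on $X$ for which $g \mapsto \alpha _g f$ is continuous in the supremum norm.
It contains $C(X)$ and $\chi _U$.
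By (F1) there is a $G$-map $x \mapsto \beta _x$ from $X$ to the state space of $B$, and by (F2) we have $\beta _x (f) = f(x)$ for $f \in C(X)$.
Comparing $\chi _U$ with continuous functions below and above it, we see that the continuous function $x \mapsto \beta _x (\chi _U)$ is $1$ on $U$ and $0$ outside $\overline{U}$.
It is therefore the indicator function of $\overline{U}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stabilizer}]
Every open subset of $G$ is a union of sets $KgK$ with $K$ a compact open subgroup.
So for continuity it suffices to fix $K$ and $g$, put $S = KgK \cup Kg^{-1}K$, and show that
\[
Y = \{ y \in X \mid G_y \cap KgK = \emptyset \} = \{ y \in X \mid y \notin Sy \}
\]
is closed.
The compact set $S$ is a union of finitely many cosets $Ks$, say $d$ of them.

Call a $K$-invariant open set $U$ \textbf{wandering} if $U \cap gU = \emptyset$, or equivalently $U \cap SU = \emptyset$.
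Wandering sets lie in $Y$.
Conversely, each $y \in Y$ lies in a wandering set, since $Ky$ and $gKy$ are disjoint compact sets.
The closure of a wandering set $U$ is wandering: $\overline{U}$ misses the open set $gU$, and being open by Lemma \ref{closure}, it misses $g\overline{U}$ too.

By Zorn's lemma, choose $U_1, \ldots , U_{d+1}$ in turn so that $U_i$ is maximal among the wandering sets disjoint from $U_1, \ldots , U_{i-1}$.
By maximality, each $U_i$ is closed.
Suppose that $y \in Y$ lies in none of them.
Then $y \in SU_i$ for every $i$.
Otherwise $y$ would have a wandering neighborhood $W$ missing the compact $K$-invariant set $U_1 \cup \dots \cup U_i \cup SU_i$, and $U_i \cup W$ would be wandering, contrary to maximality.
Hence $Sy$ meets $d+1$ disjoint $K$-invariant sets.
This is impossible, since $Sy$ consists of at most $d$ orbits of $K$.
So $Y = U_1 \cup \dots \cup U_{d+1}$ is closed.

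Finally, suppose that some boundary has a point with trivial stabilizer.
Any preimage of this point in $X$ has trivial stabilizer, and so do all points of its dense orbit.
By continuity, applied to $O = G \setminus \{ e \}$, the points with non-trivial stabilizer form an open set, which must then be empty.
\end{proof}

\end{document}
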